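\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\St{\operatorname{St}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GU{\operatorname{GU}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\PSU{\operatorname{PSU}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Flat manifolds with holonomy of Lie type]{The dimensions of flat
manifolds whose holonomy groups are simple groups of Lie type}
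\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20H15; Secondary 20C20, 20C33, 20J06}

\begin{abstract} We prove that a closed flat manifold whose holonomy group
involves a simple group $S$ of Lie type has dimension at least $c|S|^{1/4}$,
where $c>0$ is an absolute constant. For $S=\PSL_n(q)$ with $n\geq 5$, the
smallest possible dimension is $(1+O(1/q))\,q^{\lfloor n^2/4\rfloor+n-2}$,
so the exponent $1/4$ is optimal. Both results also hold for the Hirsch
lengths of torsion-free virtually polycyclic groups. The proofs rest on the
Brauer tree of a suitable principal block and on the Tits building.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $S$ be a finite group. We write $f(S)$ for the smallest dimension of a
closed flat Riemannian manifold with holonomy group $S$. By Bieberbach's
theorems, this is the smallest rank of a faithful $\Z S$-lattice $L$ for
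which there is a torsion-free extension $0\to L\to\Gamma\to S\to 1$; see
\cite{Ch}. More generally, let $h(S)$ be the smallest Hirsch length of a
torsion-free virtually polycyclic group which maps onto $S$. Then
$h(S)\leq f(S)$, and $h(S')\leq h(S)$ for every section $S'$ of $S$.

Finding $f(S)$ is Problem~1 in Szczepa\'nski's list \cite{Sz}. Our aim is to
solve this problem asymptotically for the groups $\PSL_n(q)$, and to find
the best exponent in a lower bound valid for all simple groups of Lie type.

Auslander and Kuranishi \cite{AK} showed that $f(S)$ is always defined; for
simple $S$, their construction gives $f(S)\leq |S|+1$. Plesken \cite{Pl}
computed $f(S)$ for the groups $\PSL_2(p)$ and for some further small simple
groups. Lutowski and Szczepa\'nski \cite{LuSz} proved that $f(S)\geq 15$ for
every non-solvable $S$, and Hillman \cite{Hi} studied the corresponding
question for Hirsch lengths. For groups of large rank, the only explicit
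lower bound that we know of is the degree of a smallest faithful
representation; see \cite{LaSe}. For $\PSL_n(q)$, this leaves a gap between
about $q^{n-1}$ and $q^{n^2-1}$.

\begin{thm} \label{thm1} There is a constant $c>0$ such that
\[ f(S)\geq h(S)\geq c\,|S|^{1/4}\]
for every finite simple group $S$ of Lie type.
\end{thm}

\begin{thm} \label{thm2} There is a constant $C$ with the following property.
Let $S=\PSL_n(q)$ where $n\geq 5$, and put $a=\lfloor n^2/4\rfloor+n-2$. Then
\[ \bigl(1-16\,q^{1-\lfloor n/2\rfloor}\bigr)\,q^a\leq h(S)\leq f(S)\leq
\bigl(1+Cq^{-1}\bigr)\,q^a.\]
In particular, the exponent $1/4$ in Theorem~\ref{thm1} cannot be increased.
\end{thm}

Thus a composition factor of Lie type in the holonomy group of a flat
manifold, or of an infra-nilmanifold, of dimension $h$ has order $O(h^4)$.
This depends on the absence of torsion. Indeed, $\PSL_n(2)$ is the point
group of a crystallographic group of dimension $2^n-2$, and its order is not
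bounded by any fixed power of that dimension.

We do not determine the exact growth of $f(S)$ in the other families. For
the unitary, symplectic and orthogonal groups of rank $r$, we prove that
$f(S)\leq |S|^{5/16+O(1/r)}$; see Proposition~\ref{upclass}.

The lower bounds are obtained as follows. Let $\ell$ be an odd prime dividing
$|S|$. A torsion-free group of Hirsch length $h$ which maps onto $S$ gives
rise to a non-split extension of $S$ by a simple module of characteristic
$\ell$ and dimension at most $h$. If the Sylow $\ell$-subgroups are cyclic,
then this module can be located on the Brauer tree of the principal block.
For a classical group, we choose $\ell$ such that a Sylow $\ell$-subgroup
centralizes about half of the natural module; the simple module in question
then turns out to be very large. The use of Brauer trees and principal blocks
in this subject is due to Plesken \cite{Pl} and to Hiss and Szczepa\'nski
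\cite{HiSz}, and the connection between Frattini extensions and projective
resolutions goes back to Gasch\"utz \cite{Ga}. For the upper bounds, we
replace the Cayley graph which is implicit in \cite{AK} by incidence graphs
of subspaces.

No machine computation is involved. For five exceptional types, we take some
character degrees from the tables in Carter \cite{Ca}.

\section{Non-split extensions and Brauer trees} \label{sec2}

Let $\ell$ be an odd prime and let $k$ be an algebraic closure of $\F_\ell$.

\begin{defn} \label{def1} For a finite group $G$ of order divisible by
$\ell$, let $\delta_\ell(G)$ be the smallest dimension of a simple
$kG$-module $E$ such that $H^2(G,E)\neq 0$.
\end{defn}

Such a module lies in the principal block. So $\delta_\ell(G)$ does not
change when we factor out a central subgroup of order prime to $\ell$.

\begin{prop} \label{prop1} Let $S$ be a non-abelian finite simple group of
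order divisible by $\ell$. Then $h(S)\geq\delta_\ell(S)$.
\end{prop}

\begin{proof} Let $\Gamma$ be a torsion-free virtually polycyclic group of
Hirsch length $h$ and let $\varphi\colon\Gamma\to S$ be surjective. Virtually
polycyclic groups are good in the sense of Serre \cite{Se}, I, \S 2.6. This
means that $\Gamma$ and its profinite completion $\hat\Gamma$ have the same
cohomology with finite coefficients. As $\Gamma$ has finite cohomological
dimension, so has $\hat\Gamma$. Hence $\hat\Gamma$ is torsion-free.

For a normal subgroup $N\subseteq\ker\varphi$ of finite index in $\Gamma$,
consider the finite set of all $x\in\Gamma/N$ with $x^\ell=1$ and
$\varphi(x)\neq 1$. If all these sets were non-empty, their inverse limit
would contain an element of order $\ell$ of $\hat\Gamma$. So we can fix $N$
such that every element of order $\ell$ in $\Gamma/N$ has trivial image
in~$S$.

Let $X$ be minimal among the subgroups of $\Gamma/N$ which map onto $S$, and
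let $K$ be the kernel of $X\to S$. By minimality, $K$ lies in every maximal
subgroup of $X$, and so $K$ is nilpotent. The group $X$ has an element of
order $\ell$, and this element lies in $K$. Hence $K/[K,K]K^\ell$ is a
non-zero $\F_\ell S$-module. Let $M=K/K_0$ be a simple quotient of it. Again
by minimality, the extension $X/K_0$ of $S$ by $M$ does not split. Therefore
$H^2(S,E)\neq 0$ for some composition factor $E$ of $k\otimes M$, and
$\dim M\geq\delta_\ell(S)$.

It remains to bound $\dim M$. Let $P$ be a Sylow pro-$\ell$ subgroup of
$\hat\Gamma$. An open subgroup of $P$ has a subnormal series with $h$ factors
isomorphic to $\Z_\ell$, so $P$ is $\ell$-adic analytic of dimension $h$.
By Klopsch \cite{Kl}, the rank of a torsion-free analytic pro-$\ell$ group
equals its dimension when $\ell$ is odd. Thus every closed subgroup of $P$ is
topologically generated by $h$ elements. Since $M$ is a section of $P$, we
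get $\dim M\leq h$.
\end{proof}

For the rest of this section, $G$ is a perfect finite group whose Sylow
$\ell$-subgroups are cyclic and non-trivial. Let $\cO$ be a complete discrete
valuation ring of characteristic~$0$ with residue field $k$, whose field of
fractions splits $G$. We recall the facts that we need about the Brauer tree
of the principal block; see Feit \cite{Fe}, Chapter~VII, and Green \cite{Gr}.

The edges of the tree are the simple modules in the block. The vertices are
the non-exceptional irreducible characters, together with the sum of the
exceptional characters; the latter all have the same degree. If a vertex is
an irreducible character, then its degree is the sum of the dimensions of the
adjacent edges. The edges at each vertex are cyclically ordered. For distinct
edges $E$ and $E'$, we have $\Ext^1_{kG}(E,E')\neq 0$ if and only if $E'$ is
the successor of $E$ at a common vertex. Now let
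\[ \cdots\to P_2\to P_1\to P_0\to\cO\to 0\]
be a minimal projective resolution of the trivial $\cO G$-lattice, and let
$\chi_i$ be the character of the syzygy $\Omega^i\cO$. Green's theorem says
that $\chi_0={\bf 1},\chi_1,\chi_2,\ldots$ is a walk around the tree. More
precisely, $P_i$ is indecomposable with character $\chi_i+\chi_{i+1}$, its
head $E_i$ is the edge joining the vertices $\chi_i$ and $\chi_{i+1}$, and
$E_i$ is the successor of $E_{i-1}$ at $\chi_i$. As $H^2(G,E)=\Hom_G(P_2,E)$
for every simple module $E$, we have
\[ \delta_\ell(G)=\dim E_2.\]

\begin{lem} \label{lem1} The following hold.
\begin{itemize}
\item[(a)] If $\chi_1$, $\chi_2$ and $\chi_3$ are real-valued, then $\chi_1$
and $\chi_2$ have valency at most~$2$.
\item[(b)] If $\chi_1$ is irreducible, then $\chi_2\neq\chi_0$.
\item[(c)] Assume that $\chi_1$ and $\chi_2$ are irreducible and have valency
at most $2$, and that $\chi_2(1)\neq\chi_1(1)-1$. Then
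$\delta_\ell(G)=\chi_2(1)-\chi_1(1)+1$.
\end{itemize}
\end{lem}

\begin{proof} (a) The projective modules $P_0,P_1,P_2$ have real characters,
so $E_0,E_1,E_2$ are self-dual. Let $i\in\{1,2\}$. If $E_i=E_{i-1}$, then
$\chi_i$ has valency $1$. Otherwise, duality gives
\[ \Ext^1_{kG}(E_i,E_{i-1})\cong\Ext^1_{kG}(E_{i-1},E_i)\neq 0.\]
So each of the two edges is the successor of the other at their only common
vertex $\chi_i$, which therefore has valency $2$.

(b) If $\chi_2=\chi_0$, then $E_1=E_0=k$ is the only edge at $\chi_1$. Hence
$\chi_1$ is a non-trivial linear character, but $G$ is perfect.

(c) By (b), the edges at $\chi_1$ are $E_0$ and $E_1\neq E_0$, so
$\dim E_1=\chi_1(1)-1$. Since this differs from $\chi_2(1)$, the vertex
$\chi_2$ has exactly two edges, namely $E_1$ and $E_2$.
\end{proof}

The Brauer trees of all unipotent blocks are known; see \cite{CDR} and the
references given there. We only need their first few vertices, and in most
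cases these can be found from the building, for all $q$ at once.

\begin{lem} \label{lem2} Assume that $G$ is a group of Lie type with Borel
subgroup $B$. Let $Q_1,\ldots,Q_t$ be distinct maximal parabolic subgroups
containing $B$, all of order prime to $\ell$.
\begin{itemize}
\item[(a)] The character $\chi_t$ is contained in
$\Ind_{Q_1\cap\cdots\cap Q_t}^G({\bf 1})$. If $Q_1\cap\cdots\cap Q_t=B$, then
$\chi_t$ is the Steinberg character $\St$.
\item[(b)] If $t\geq 3$, then $\chi_1$ and $\chi_2$ have valency at most $2$.
\end{itemize}
\end{lem}

\begin{proof} Let $\Delta$ be the subcomplex of the building spanned by the
vertices whose stabilizers are conjugate to one of $Q_1,\ldots,Q_t$. It has
dimension $t-1$, and its reduced homology is concentrated in that degree, by
Bj\"orner \cite{Bj}. So its chains over $\cO$ form an exact sequence
\[ 0\to\tilde H_{t-1}(\Delta,\cO)\to C_{t-1}\to\cdots\to C_0\to\cO\to 0.\]
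The stabilizers of all simplices have order prime to $\ell$, so each $C_i$ is
projective. Hence $\Omega^t\cO$ is a direct summand of
$\tilde H_{t-1}(\Delta,\cO)$. Now $C_{t-1}$ is the permutation module on the
cosets of $Q_1\cap\cdots\cap Q_t$. If $\Delta$ is the whole building, then its
top homology affords the irreducible character $\St$, by the Solomon--Tits
theorem. This proves~(a).

The constituents of $\Ind_B^G({\bf 1})$ are real-valued, because every
irreducible character of the Hecke algebra takes the same value on $T_w$ and
on $T_{w^{-1}}$; see \cite{GePf}, \S 8.2. If $t\geq 3$, then (a) shows that
$\chi_1$, $\chi_2$ and $\chi_3$ are contained in $\Ind_B^G({\bf 1})$. So (b)
follows from Lemma~\ref{lem1}(a).
\end{proof}

\section{Unipotent characters in the principal block} \label{sec3}

We now choose a prime $\ell$ for each simple group $S$ of Lie type over
$\F_q$. We write $S=G/Z(G)$, where $G$ is the corresponding group of simply
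connected type. By the rank of $S$ we mean the rank of its $BN$-pair. The
phrase ``almost all'' allows finitely many exceptions $S$, and $x\gg y$ means
that $x\geq cy$ for an absolute constant $c>0$.

A primitive prime divisor of $q^d-1$ is a prime $\ell$ modulo which $q$ has
order $d$. By Zsigmondy's theorem, it exists for all $d\geq 3$ unless
$(q,d)=(2,6)$. Such a prime is odd, is congruent to $1$ modulo $d$, and does
not divide $|Z(G)|$. In particular, $\delta_\ell(S)=\delta_\ell(G)$.

The degree of a unipotent character $\chi$ is a polynomial in $q$; let
$A(\chi)$ be the degree of that polynomial. We use the labels and degree
formulas in \cite{Ca}, \S 13.8 and \S 13.9. In the linear and unitary groups,
the unipotent characters $\chi^\lambda$ are labelled by the partitions
$\lambda$ of $n$, with $\chi^{(n)}={\bf 1}$, and
\begin{equation*}
A(\chi^\lambda)=\frac{1}{2}\Bigl(n^2-\sum_i\lambda_i^2\Bigr).\tag{1}
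\end{equation*}

\begin{prop} \label{linear} Let $S=\PSL_n(q)$ where $n\geq 4$, and put
$a=\lfloor n^2/4\rfloor+n-2$. Then
$h(S)\geq\bigl(1-16\,q^{1-\lfloor n/2\rfloor}\bigr)\,q^a$.
\end{prop}

\begin{proof} Put $s=\lfloor n/2\rfloor$ and $d=s+1\geq 3$. If $(q,d)=(2,6)$,
then the right hand side is zero. Otherwise, let $\ell$ be a primitive prime
divisor of $q^d-1$. As $d>n/2$, a Sylow $\ell$-subgroup $D$ of $\GL_n(q)$ lies
in $\GL_1(q^d)$ and is cyclic. The determinant maps $\GL_1(q^d)$ onto
$\F_q^\times$, so $\GL_n(q)$ is generated by $\SL_n(q)$ and the centralizer
of~$D$. By Alperin \cite{Al}, restriction then identifies the principal
blocks of $\GL_n(q)$ and $\SL_n(q)$.

By Fong and Srinivasan \cite{FS1}, the Brauer tree of this block is a line.
Its vertices are, in this order, the characters labelled by the partitions
obtained from $(n-d)$ by adding a $d$-hook of leg length $0,1,\ldots,d-1$,
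and then the exceptional vertex. Thus
$\delta_\ell(S)=\chi_2(1)-\chi_1(1)+1$, where $\chi_1$ and $\chi_2$ have the
following labels:
\begin{alignat*}{3}
n&=2s: &\qquad &(s,s), &\qquad &(s-1,s-1,1,1);\\
n&=2s+1: &\qquad &(s,s,1), &\qquad &(s,s-1,1,1).
\end{alignat*}
In both cases, (1) gives $A(\chi_2)=a$ and $A(\chi_1)\leq a-s+1$. The degree
polynomials in type $A$ are monic with non-negative coefficients, so
$\chi_2(1)\geq q^a$. On the other hand, $\chi^\lambda(1)$ is at most the
number of flags of type $\lambda$ in $\F_q^n$. Since
$\prod_{i\geq 1}(1-q^{-i})^{-1}<4$, this yields
$\chi_1(1)\leq 16\,q^{A(\chi_1)}$. Now apply Proposition~\ref{prop1}.
\end{proof}

\begin{prop} \label{classical} Let $r\geq 3$.
\begin{itemize}
\item[(a)] If $S$ has type $B_r$ or $C_r$, then $h(S)\gg q^{r(r+3)/2-1}$.
\item[(b)] If $S=\PSU_{2r}(q)$, then $h(S)\gg q^{r^2+2r-2}$.
\end{itemize}
\end{prop}

\begin{proof} We may ignore finitely many $S$. In both cases the Weyl group of
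the $BN$-pair has type $B_r$, so the constituents of $\Ind_B^G({\bf 1})$ are
labelled by pairs of partitions $(\alpha;\beta)$ of total size $r$. Let
$Q_1,Q_2,Q_3\supseteq B$ be the stabilizers of totally singular subspaces of
dimensions $r$, $r-1$, $r-2$. For $t\leq 3$, the Weyl group of
$Q_1\cap\cdots\cap Q_t$ is the symmetric group of degree $r-t+1$. By Young's
rule, if $(\alpha;\beta)$ occurs in the permutation character on the cosets of
this intersection, then $\alpha$ and $\beta$ have at most $t$ parts each.

We shall choose $\ell$ with the following properties.
\begin{itemize}
\item[(i)] The Sylow $\ell$-subgroups are cyclic and non-trivial, and
$Q_1,Q_2,Q_3$ have order prime to $\ell$.
\item[(ii)] The constituents of $\Ind_B^G({\bf 1})$ in the principal block
can be listed as $\sigma_0={\bf 1},\sigma_1,\sigma_2,\ldots$ in such a way
that one of the two partitions labelling $\sigma_i$ has $i$ parts.
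\item[(iii)] We have $A(\sigma_2)-A(\sigma_1)\geq r-1$, and $A(\sigma_2)$ is
the exponent in the statement.
\end{itemize}
Let us first see that this suffices. By Lemma~\ref{lem2}(a), the constituents
of $\chi_t$ are among $\sigma_0,\ldots,\sigma_t$ for $t=1,2$. Hence
$\chi_1=\sigma_1$ and, by Lemma~\ref{lem1}(b), $\chi_2=\sigma_2$. These two
characters will be labelled by symbols with at most five entries in case (a),
and by partitions with at most four parts in case (b). So the degree formulas
express $\sigma_i(1)/q^{A(\sigma_i)}$ as a product of a bounded number of
factors of the form
\[ 2,\qquad 1\pm q^{-j},\qquad\prod_{\nu=1}^j(1-q^{-2\nu}),\qquad
\prod_{\nu=1}^j\bigl(1-(-q)^{-\nu}\bigr)\qquad(j\geq 1)\]
and their inverses. All of these lie between two positive absolute constants.
By (iii), we therefore have $\sigma_2(1)\geq 2\sigma_1(1)$ for almost all $S$.
Then Lemma~\ref{lem2}(b), Lemma~\ref{lem1}(c) and Proposition~\ref{prop1} give
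$h(S)\geq\sigma_2(1)/2\gg q^{A(\sigma_2)}$, as required.

(a) Put $e=\lceil r/2\rceil+1$ and $m=r-e$, so that $e\geq 3$ and
$0\leq m\leq e-2$. Let $\ell$ be a primitive prime divisor of $q^{2e}-1$. For
$1\leq i\leq r$, it divides $q^{2i}-1$ only if $i=e$. So a Sylow
$\ell$-subgroup is cyclic, of order dividing $q^e+1$. The Levi factors of
$Q_1,Q_2,Q_3$ have a component of type $A_{j-1}$ with $j\leq r<2e$, and
otherwise a component of type $B$ or $C$ and rank at most $2<e$. This
proves~(i).

As $\ell>r$, the prime $\ell$ does not divide the order of the Weyl group. By
Brou\'e, Malle and Michel \cite{BMM}, Theorems~3.2 and~5.24, the unipotent
characters in the principal block are those whose symbols arise by adding an
$e$-cohook to the symbol of the unit character in rank $m$. Write the latter
as
\[ X=\{0,1,\ldots,u-1,m+u\},\qquad Y=\{0,1,\ldots,u-1\}\qquad(u\geq e).\]
Adding a cohook means deleting an entry $x$ from one row and inserting $x+e$
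into the other. The result lies in the principal series if and only if the
lengths of the rows again differ by $1$, that is, if and only if $x$ is taken
from $X$. The choice $x=m+u$ gives the unit character. The remaining choices
are $x=u-i$ with $1\leq i\leq e$, and they give
\[ \sigma_i=\bigl((e-i);(m+1,1^{i-1})\bigr).\]
This proves (ii). For a symbol of rank $r$ with entries $z_1,\ldots,z_b$, the
degree formula shows that
\[ A=r(r+1)+\sum_{i<j}\max(z_i,z_j)-\sum_iz_i(z_i+1)-\binom{b-2}{2}-
\binom{b-4}{2}-\cdots.\]
The symbols of $\sigma_1$ and $\sigma_2$ are $(\{0,e\},\{m+1\})$ and
$(\{0,1,e\},\{1,m+2\})$. We obtain
\[ A(\sigma_1)=(2e-1)(m+1),\qquad A(\sigma_2)=2em+4e-m-4=\frac{r(r+3)}{2}-1.\]
The difference is $2e-3\geq r-1$, which proves (iii).

(b) Let $d$ be the odd member of $\{r+1,r+2\}$, and put $m=2r-d$. Then
$d\geq 5$ and $m$ is odd and positive. Let $\ell$ be a primitive prime divisor
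of $q^{2d}-1$. Both $-q$ and $q^2$ have order $d>r$ modulo $\ell$. So a Sylow
$\ell$-subgroup is cyclic, of order dividing $q^d+1$. The Levi factors of
$Q_1,Q_2,Q_3$ lie in groups $\GL_j(q^2)\times\GU_{2r-2j}(q)$ with $j<d$ and
$2r-2j\leq 4<d$. This proves (i).

By \cite{BMM} again, the unipotent characters in the principal block are
labelled by the partitions obtained from $(m)$ by adding a $d$-hook. Such a
character lies in the principal series if and only if the partition has empty
$2$-core, and then $(\alpha;\beta)$ is its $2$-quotient, up to the order of
the two components; see \cite{FS2}, Appendix. Encode a partition $\lambda$ by
the set $\{\lambda_j-j+1\mid j\geq 1\}$. For $(m)$ this set is
$\{m,-1,-2,\ldots\}$, and adding a $d$-hook increases one element by $d$,
which changes its parity. Increasing the odd element $m$ gives $(2r)$. Hence
the $2$-core is empty exactly when the element that we move is odd. Let
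$\sigma_i$ be obtained by moving $1-2i$, where $1\leq i\leq(d+1)/2$. Then the
odd elements encode a partition with $i$ parts, which proves (ii). The labels
of $\sigma_1$ and $\sigma_2$ are $(d-1,m+1)$ and $(r-1,r-1,1,1)$. By (1), we
have $A(\sigma_1)\leq r^2$ and $A(\sigma_2)=r^2+2r-2$, which proves (iii).
\end{proof}

\begin{table}[htbp] \caption{Principal series characters whose degree is not
divisible by $\Phi_d$} \label{tab1}
\begin{center}
{\footnotesize
$\begin{array}{cccll}\hline
\mbox{type}&\dim&d&\mbox{degrees of the Weyl group characters}&
\mbox{values of $A$}\\ \hline
F_4&52&12&1,4,6,4,1&0,11,{\bf 20},23,24\\
E_6&78&12&1,6,15,20,15,6,1&0,11,{\bf 21},29,33,35,36\\
{}^2\!E_6&78&18&1,4,6,4,1&0,16,{\bf 29},34,36\\
E_7&133&14&1,27,105,189,189,105,27,1&0,26,{\bf 38},48,55,59,61,63\\
E_8&248&20&1,112,567,1296,1680,&0,57,{\bf 74},90,104,\\
&&&\quad 1296,567,112,1&\quad 110,114,117,120\\ \hline
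\end{array}$}
\end{center}
\end{table}

\begin{prop} \label{exceptional} If $S$ has one of the types in
Table~\ref{tab1}, then $h(S)\gg|S|^{1/4}$.
\end{prop}

\begin{proof} We may assume that $q$ is large. Let $\ell$ be a primitive prime
divisor of $q^d-1$, with $d$ as in the table. The cyclotomic polynomial
$\Phi_d$ divides the order polynomial of $G$ exactly once, and it does not
divide that of any proper parabolic subgroup. So the Sylow $\ell$-subgroups
are cyclic and Lemma~\ref{lem2} applies with $t=3$.

A character whose degree is divisible by $\Phi_d(q)$ has defect zero. Hence
the constituents of $\chi_1$ and $\chi_2$ are among the characters in
Table~\ref{tab1}, which is extracted from \cite{Ca}, \S 13.9. In each row the
values of $A$ are distinct. So, for large $q$, any two of these characters
have degrees which differ by a factor of at least $2$. It follows that
$\chi_1$ and $\chi_2$ are irreducible. By Lemma~\ref{lem1}, the characters
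$\chi_0,\chi_1,\chi_2$ are distinct and
$\delta_\ell(S)=\chi_2(1)-\chi_1(1)+1$. This number is positive, so
$A(\chi_2)>A(\chi_1)>0$. Thus $\delta_\ell(S)\gg q^{A'}$, where $A'$ is the
entry in bold type. In each row, $4A'$ exceeds the dimension of the algebraic
group, and so $q^{4A'}\geq|S|$. Now apply Proposition~\ref{prop1}.
\end{proof}

\begin{prop} \label{small} If $S$ has rank $1$ or $2$, then
$h(S)\gg|S|^{1/4}$.
\end{prop}

\begin{proof} Again, we may assume that $q$ is large. The groups of rank $1$
are $\PSL_2(q)$, $\PSU_3(q)$, ${}^2\!B_2(q)$ and ${}^2G_2(q)$. Their orders are
less than $q^3$, $q^8$, $q^5$ and $q^7$. Each has an odd prime divisor $\ell$
which divides neither $q$ nor the order of the Schur multiplier. Then
$H^2(S,k)=0$, so $\delta_\ell(S)$ is the dimension of a non-trivial simple
module. By Landazuri and Seitz \cite{LaSe}, it is at least $(q-1)/2$,
$q(q-1)$, $(q-1)\sqrt{q/2}$ and $q(q-1)$, respectively. By
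Proposition~\ref{prop1}, this suffices.

For the types $A_2$, $B_2$, $G_2$, ${}^2\!A_3$, ${}^2\!A_4$, ${}^3\!D_4$, let
$\ell$ be a primitive prime divisor of $q^d-1$, where $d=3,4,6,6,10,12$ is the
(twisted) Coxeter number. For ${}^2\!F_4(q)$, let $\ell$ be a prime divisor of
the order of a Coxeter torus; this order divides $q^4-q^2+1$. In each case
$\ell\geq 5$, the Sylow $\ell$-subgroups are cyclic, and both maximal parabolic
subgroups have order prime to $\ell$. For these primes, Dudas and Rouquier
\cite{DuRo} proved that the Brauer tree of the principal block consists of
lines of unipotent characters, one for each Harish-Chandra series, which meet
only in the non-unipotent vertex. In particular, each unipotent character in
the block is a vertex of valency at most $2$.

By Lemma~\ref{lem2}(a), we have $\chi_2=\St$, while $\chi_1$ is unipotent with
$\chi_1(1)\leq[G:Q_1]=O(\St(1)/q)$. So Lemma~\ref{lem1}(c) and
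Proposition~\ref{prop1} give $h(S)\geq\St(1)/2$. Finally, $\St(1)$ is the
order of a maximal unipotent subgroup, which exceeds $|S|^{1/3}$.
\end{proof}

\section{Lattices from graphs of subspaces} \label{sec4}

We turn to the construction of torsion-free extensions.

\begin{defn} \label{def2} A {\em datum} for a finite group $X$ is a pair
$(L,\eta)$, where $L$ is a $\Z X$-lattice and $\eta\in H^2(X,L)$. Its rank is
the rank of $L$. It {\em detects} an element $x\in X$ of prime order if the
restriction of $\eta$ to $\langle x\rangle$ is non-zero.
\end{defn}

A datum detects $x$ if and only if it detects all conjugates of $x$, and a
direct sum of data detects whatever one of the summands detects. If all
elements of prime order are detected, then the extension defined by $\eta$ is
torsion-free. If, in addition, $X$ is non-abelian simple, then $L$ is faithful
because $H^2(X,\Z)=0$. In that case $f(X)$ is at most the rank of $L$. The
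following three constructions are standard.

\begin{lem} \label{lem3} Let $X$ be a finite group.
\begin{itemize}
\item[(a)] A homomorphism $X\to\Q/\Z$ yields a datum of rank $1$ which detects
all elements of prime order outside its kernel.
\item[(b)] Let $X$ act without inversions on a finite connected graph with $v$
edges. Then there is a datum of rank at most $v$ which detects all elements of
prime order that fix no vertex.
\item[(c)] Let $Y\subseteq X$ be a subgroup, $\pi\colon Y\to\bar Y$ a
homomorphism to a finite group, and $(L,\eta)$ a datum for $\bar Y$ of rank
$v$. Then there is a datum for $X$ of rank $[X:Y]\,v$ which detects every
$y\in Y$ of prime order such that $(L,\eta)$ detects $\pi(y)$.
\end{itemize}
\end{lem}

\begin{proof} For (a), use the natural isomorphism
$H^2(X,\Z)\cong\Hom(X,\Q/\Z)$.

In (b), the chain complex of the graph gives an exact sequence
$0\to H_1\to C_1\to C_0\to\Z\to 0$, and hence a class in $H^2(X,H_1)$. If $x$
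has prime order and fixes no vertex, then $C_0$ and $C_1$ are free
$\Z\langle x\rangle$-modules. So the class restricts to a generator of
$H^2(\langle x\rangle,H_1)\cong\hat H^0(\langle x\rangle,\Z)\neq 0$.

In (c), take the class in $H^2(X,\Ind_Y^XL)$ which corresponds to $\pi^*\eta$
under Shapiro's isomorphism. That isomorphism is restriction to $Y$ followed by
the projection onto $L$. So, if our class vanished on $\langle y\rangle$, then
so would $\pi^*\eta$. This is not the case, as $\pi$ maps $\langle y\rangle$
isomorphically onto $\langle\pi(y)\rangle$.
\end{proof}

We define data $\cD_e$ for $\PGL_n(q)$, where $2\leq e<n$. Each is obtained by
Lemma~\ref{lem3}(c) from a datum for $\PGL_e(q)$, where $Y$ is the stabilizer
of an $e$-dimensional subspace and $\pi$ is given by the action on it.

If $e\geq 3$, we apply Lemma~\ref{lem3}(b) to the incidence graph of the
subspaces of dimensions $1$ and $2$ in $\F_q^e$. This graph has
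$(q^e-1)(q^{e-1}-1)/(q-1)^2$ edges.

If $e=2$, we take the sum of three data for $\PGL_2(q)$, induced from data of
rank~$1$ as in Lemma~\ref{lem3}(a). Two come from faithful characters of the
cyclic tori of orders $q-1$ and $q+1$. The third comes from a non-trivial
character of a maximal unipotent subgroup. Every semisimple element of
$\PGL_2(q)$ is conjugate into one of the tori, and all non-trivial unipotent
elements are conjugate. So this sum detects all elements of prime order. Its
rank is $3q^2-1$.

Now let $x\in\PGL_n(q)$ have prime order and let $g\in\GL_n(q)$ be a preimage.
Then $g$ is not scalar, and it is either semisimple or a scalar multiple of a
unipotent element. Let $e(x)$ be the largest dimension of a composition factor
of $\F_q^n$ under $\langle g\rangle$.

\begin{lem} \label{lem4} If $e(x)\leq 2$, then $\cD_2$ detects $x$. If
$3\leq e(x)<n$, then $\cD_{e(x)}$ detects $x$.
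\end{lem}

\begin{proof} If $e(x)\leq 2$, then $g$ stabilizes a plane on which it is not
scalar. Indeed, we can take an irreducible plane, or the span of two
eigenvectors with different eigenvalues, or the invariant plane in a Jordan
block of size at least $2$. If $e(x)\geq 3$, then $g$ is semisimple and acts
irreducibly on a subspace of dimension $e(x)$. So it fixes no vertex of the
graph attached to that subspace.
\end{proof}

\begin{prop} \label{uplinear} Let $n\geq 5$ and
$a=\lfloor n^2/4\rfloor+n-2$. Then $f(\PSL_n(q))\leq(1+O(1/q))\,q^a$, where the
implied constant is absolute.
\end{prop}

\begin{proof} Put $d=\lfloor n/2\rfloor+1$, so that $3\leq d<n$. Let $\cD'$ be
the datum for $\PGL_n(q)$ given by the incidence graph of the subspaces of
dimensions $d-1$ and $d$. Suppose that $e(x)>d$. Then an $x$-invariant subspace
has dimension at least $e(x)>d$ or at most $n-e(x)\leq d-2$. So $\cD'$ detects
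$x$. By Lemma~\ref{lem4}, the sum of $\cD_2,\ldots,\cD_d$ and $\cD'$ therefore
detects all elements of prime order. The same is true for its restriction to
$\PSL_n(q)$.

The number of $e$-dimensional subspaces of $\F_q^n$ is at most
$q^{e(n-e)}\prod_{i\geq 1}(1-q^{-i})^{-1}$. Hence, putting
$b(e)=e(n-e)+2e-3$, the total rank is at most
\[ \bigl(1+O(1/q)\bigr)\Bigl(3q^{2n-2}+\sum_{e=3}^dq^{b(e)}+q^{b(d)-d+2}
\Bigr).\]
We have $b(d)=a$, and $b(e+1)-b(e)=n-2e+1\geq 1$ for $e<d$. Furthermore,
$d\geq 3$ and $2n-2\leq a-1$, since $n\geq 5$. So the second factor is
$q^a+O(q^{a-1})$.
\end{proof}

\begin{prop} \label{upclass} Let $S$ be a simple unitary, symplectic or
orthogonal group of rank $r$. Then $f(S)\leq|S|^{5/16+O(1/r)}$, where the
implied constant is absolute.
\end{prop}

\begin{proof} As $f(S)\leq|S|+1$, we may assume that $r\geq 6$. Let $V$ be the
natural module, defined over a field with $Q$ elements; thus $Q=q^2$ in the
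unitary case and $Q=q$ otherwise. For $q$ even, we regard type $B_r$ as type
$C_r$. Then $S\subseteq\PGL(V)$, $\dim V\leq 2r+2$ and $|S|=Q^{2r^2+O(r)}$. The
number of totally singular subspaces of dimension $t$ is
$Q^{2rt-3t^2/2+O(r)}$. This is at most $Q^{5r^2/8+O(r)}$ both for $t\leq d$,
where $d=\lfloor r/2\rfloor+1$, and for $t\geq r-2$. We take the sum of the
following data.
\begin{itemize}
\item[(i)] The restrictions to $S$ of the data $\cD_2,\ldots,\cD_6$ for
$\PGL(V)$.
\item[(ii)] For each $S$-orbit of totally singular subspaces $U$ with
$3\leq\dim U\leq d$, the datum induced from the stabilizer of $U$ and the graph
of subspaces of dimensions $1$ and $2$ in $U$.
\item[(iii)] The data given by the incidence graph of the totally singular
subspaces of dimensions $d-1$ and $d$, and by that for dimensions $r-2$ and
$r-1$. Both graphs are connected.
\end{itemize}
The total rank is at most $Q^{5r^2/8+O(r)}$. So it suffices to show that every
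$x\in S$ of prime order is detected.

Let $g$ be an isometry which maps to $x$. By (i) and Lemma~\ref{lem4}, we may
assume that $e(x)\geq 7$; in particular, $g$ is semisimple. By (ii), we may
assume that every totally singular irreducible $\langle g\rangle$-submodule has
dimension at most $2$ or greater than $d$. Let $V_0$ be the sum of the
irreducible submodules of dimension at most $2$. It is non-degenerate and
orthogonal to all other irreducible submodules.

Suppose that there is a totally singular irreducible submodule of dimension
greater than $d$. Then $V_0$ has Witt index at most $r-d-1\leq d-2$. An
invariant totally singular subspace either lies in $V_0$ or has dimension
greater than $d$. So $x$ fixes no vertex of the first graph in (iii). If there
is no such submodule, then every invariant totally singular subspace lies in
$V_0$. As $\dim V_0\leq 2r-5$, its dimension is less than $r-2$. So $x$ fixes
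no vertex of the second graph.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}} \label{sec5}

The inequalities in Theorem~\ref{thm2} are Propositions~\ref{linear}
and~\ref{uplinear}. Since $\log_q|\PSL_n(q)|=n^2+O(n)$, they show that
$\log f(S)/\log|S|$ tends to $1/4$ as $n\to\infty$, uniformly in $q$.

We turn to Theorem~\ref{thm1}. As $h(S)\geq 1$ for every $S$, finitely many
groups can be ignored. The groups of rank at most $2$ are covered by
Proposition~\ref{small}, and the remaining exceptional groups by
Proposition~\ref{exceptional}. So let $S$ be a classical group of rank
$r\geq 3$. We have $|S|\leq q^N$, where $N$ is the dimension of the algebraic
group. Hence it is enough to show that $h(S)\gg q^b$ for some $b\geq N/4$.

If $S=\PSL_n(q)$, then $N=n^2-1$ and Proposition~\ref{linear} allows us to take
$b=\lfloor n^2/4\rfloor+n-2$. If $S$ has type $B_r$ or $C_r$, then
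$N=2r^2+r$ and we take $b=r(r+3)/2-1$, by Proposition~\ref{classical}(a).

If $S=\PSU_n(q)$, then $n\in\{2r,2r+1\}$ and $S$ has a section isomorphic to
$\PSU_{2r}(q)$. By Proposition~\ref{classical}(b), we can take
\[ b=r^2+2r-2\geq r^2+r\geq\frac{n^2-1}{4}.\]

Finally, let $S$ have type $D_n$ or ${}^2\!D_n$, where $n\geq 4$. The
stabilizer of a non-singular vector provides a section of type $B_{n-1}$ over
$\F_q$. By Proposition~\ref{classical}(a), we can take
\[ b=\frac{(n-1)(n+2)}{2}-1\geq\frac{2n^2-n}{4}=\frac{N}{4}.\]
This completes the proof. \qed

\end{document}
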